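# Tame estimates and paralinearization for the Dirichlet–Neumann operator on Lipschitz graphs of arbitrary slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Kato–Ponce inequality for the Dirichlet–Neumann operator $G(\eta)$ whose constant depends on the surface only through $\|\nabla\eta\|_\infty$. It holds in every dimension, in Sobolev and Besov spaces of every order $s>-1$, and without any smallness assumption. We also prove a paralinearization formula with the same type of constant. The low norm in these estimates is a norm of the trace of the velocity, and we show that it cannot be weakened. We then determine what happens when this norm is replaced by a norm of the Dirichlet datum. The tame estimate holds for surfaces of any size in $B^1_{\infty,1}$, and it fails for arbitrarily small surfaces in $W^{1,\infty}\cap H^{1+d/2}$. Under a bound on the slope alone, the optimal estimate is superlinear, and we compute its exponent.

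*Keywords:* Dirichlet–Neumann operator, tame estimates, paradifferential calculus, Lipschitz domains.

## 1. Introduction

### 1.1. Setting and description of the results

Let $d\ge1$, let $\eta:\mathbb R^d\to\mathbb R$ be Lipschitz, and put $\Omega=\{(x,y):y<\eta(x)\}$. For $f\in H^1(\mathbb R^d)$, let $\Phi$ be the harmonic function in $\Omega$ with finite energy and trace $f$. The Dirichlet–Neumann operator $G(\eta)f=(\partial_y\Phi-\nabla\eta\cdot\nabla_x\Phi)|_{y=\eta}$ is defined by
$$\int_{\mathbb R^d} G(\eta)f\;u(x,\eta(x))\,dx=\int_\Omega\nabla\Phi\cdot\nabla u,\qquad u\in H^1(\Omega).\tag{1.1}$$
The trace $w=(V,B)$ of the velocity $(\nabla_x\Phi,\partial_y\Phi)$ is determined by
$$\nabla f=V+B\nabla\eta,\qquad G(\eta)f=B-V\cdot\nabla\eta .\tag{1.2}$$
In particular $|w|$ is pointwise comparable to $|\nabla f|+|G(\eta)f|$.

Two families of estimates are available for this operator. The first comes from potential theory on Lipschitz domains. If $\|\nabla\eta\|_\infty\le L$, there is $\varepsilon(d,L)>0$ such that
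$$\|G(\eta)f\|_q\le C(d,L,q)\|\nabla f\|_q,\qquad 1<q<2+\varepsilon(d,L).\tag{1.3}$$
See [13, 21] for $q=2$, and [9, 15, 25] for the other exponents. Only the slope enters (1.3), but no derivative of $G(\eta)f$ is controlled.

The second family comes from the theory of water waves and of the Muskat problem. It consists of the tame estimates
$$\|G(\eta)f\|_{H^s}\le C(\|\eta\|_X)\big(\|f\|_{H^{s+1}}+\|\eta\|_{H^{s+1}}\|f\|_Y\big),\tag{1.4}$$
where the low norms $X$ and $Y$ do not depend on $s$. Estimates of this type were proved by Lannes [16]. The paralinearization of Alazard and Métivier [5] led to much weaker low norms, in the works of Alazard, Burq and Zuily [3], Alazard and Delort [4], de Poyferré and Nguyen [24], Ai [2], and Nguyen and Pausader [23]. The balanced elliptic estimates of Ifrim, Pineau, Tataru and Taylor [11] have constants which depend on a $C^{1,\varepsilon}$ norm of the surface. H. Q. Nguyen [22] reached the scale invariant space $\dot B^1_{\infty,1}$ for small surfaces. Recently Baldi, Julin and La Manna [7] obtained sharp tame estimates for nearly spherical domains. In elliptic theory, higher regularity on boundaries which are not $C^1$ is known when a multiplier norm of $\nabla\eta$ is small [20], and it fails on general Lipschitz domains [12].

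All these results require more than a bound on the slope. Yet the slope is invariant under the scaling of the equations, and it is the quantity controlled by the maximum principle in the one-phase Muskat problem. To our knowledge, it was not known which high order estimates hold with a constant depending on the slope alone, nor whether the additional regularity in (1.4) is necessary. We answer both questions. In the description below, $\lesssim$ hides a constant which depends on $\eta$ only through $L$.

**Kato–Ponce inequality** (Theorem 1). For $s>-1$, $1<p\le p_1<\infty$ and $1/p=1/p_1+1/q$,
$$\|G(\eta)f\|_{\dot H^{s,p}}\lesssim\|\nabla f\|_{\dot H^{s,p}}+\|\nabla\eta\|_{\dot H^{s,p_1}}\|w\|_q .$$
This is the analogue for $G(\eta)$ of the product estimate of [14]. The left-hand side is not assumed to be finite, so it is also a regularity theorem. For $q<2+\varepsilon(d,L)$ one can replace $w$ by $\nabla f$ (Corollary 1). An arbitrary bottom is allowed in Corollary 2.

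**Paralinearization** (Theorem 2). For $0<r\le1$, the remainder $R=G(\eta)f-T_\lambda(f-T_B\eta)+T_V\cdot\nabla\eta$ satisfies
$$\|R\|_{\dot H^{s+r,p}}\lesssim[\nabla\eta]_r\|\nabla f\|_{\dot H^{s,p}}+\big([w]_r+[\nabla\eta]_r\|w\|_\infty\big)\|\nabla\eta\|_{\dot H^{s,p}} .$$
The Hölder seminorms $[\,\cdot\,]_r$ appear only linearly.

**The range of validity of (1.4).**

- The factor $\|w\|_q$ is optimal near every pair $(\eta,f)$ of test functions (Proposition 3).
- The estimate (1.4) holds with $X=Y=B^1_{\infty,1}$, for surfaces of any size (Theorem 3).
- It fails, even for small surfaces and whatever $Y$ is, when $X=W^{1,\infty}\cap B^1_{\infty,\rho}$ with $\rho>1$. It also fails when $X=W^{1,\infty}\cap H^{1+d/2}$ and $s>d/2$ (Theorem 4).
- If only $\|\nabla\eta\|_\infty\le L$ is known and $s>d/2$, the optimal power of $\|\eta\|_{H^{s+1}}$ is $1+\frac{1-\mu}{s-d/2}$. Here $\mu<1$ is the degree of the positive harmonic function in the cone $\{y<L|x|\}$ which vanishes on its boundary (Theorem 5).

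The usual proofs of (1.4) flatten the domain and factorize the Laplacian. With Lipschitz coefficients, the errors in this factorization have the same order as the main terms. We work instead on the boundary, with the identity of Ablowitz, Fokas and Musslimani [1], which we test against high derivatives of the Newtonian kernel. We split the resulting kernel according to its frequency in $x$, and let the derivatives fall on the coefficients in the high frequency part. This splitting comes from Bony's calculus [8], and it was used in [17] to obtain tame bounds for symbols of limited smoothness.

The error made by freezing the slope is then treated point by point. Where the surface is nearly flat at the scale considered, the error is absorbed. Elsewhere it is bounded by the second term of the Kato–Ponce inequality, through a pointwise interpolation inequality in the spirit of [19].

Section 2 contains the frozen identity. The tame estimates are proved in Section 3 and the paralinearization in Section 4. Section 5 deals with (1.4) and with optimality. Two arguments based on the maximum principle are given in the appendices.

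**Notations.** **i.** We fix $L>0$ and assume $\|\nabla\eta\|_\infty\le L$. Constants, including those hidden in $\lesssim$, may depend on $d$, $L$ and the exponents.

**ii.** We write $\langle x\rangle=1+|x|$ and $[u]_r=\sup_{x\ne x'}|u(x)-u(x')|/|x-x'|^r$. The Hardy–Littlewood maximal operator is $\mathcal M$.

**iii.** The symbol of the Dirichlet–Neumann operator of the half-space $\{y<a\cdot x\}$ is
$$\lambda(a,\xi)=\sqrt{(1+|a|^2)|\xi|^2-(a\cdot\xi)^2}\ \ge|\xi| .$$

### 1.2. Littlewood–Paley tools

Let $\chi\in C_c^\infty(\mathbb R^d)$ be radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\mathbb Z$, set
$$S_j=\chi(2^{-j}D),\qquad\Delta_j=S_j-S_{j-1},\qquad\widetilde\Delta_j=\sum_{|i-j|\le2}\Delta_i .$$
We use the seminorms
$$\|u\|_{\dot H^{s,p}}=\big\|(2^{js}\Delta_ju)_j\big\|_{L^p(\ell^2)},\qquad\|u\|_{\dot B^s_{p,\rho}}=\big\|(2^{js}\Delta_ju)_j\big\|_{\ell^\rho(L^p)} .$$
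By the Fefferman–Stein inequality [10], $\mathcal M$ is bounded on $L^p(\ell^2)$ for $1<p<\infty$.

Put $A=d+2$ and
$$\omega_j(x)=2^{jd}\langle2^jx\rangle^{-A},\qquad u_j^\sharp=\omega_j*|\Delta_ju| .$$
Then $\omega_j*\omega_j\lesssim\omega_j$ and $\omega_j*|u|\lesssim\mathcal Mu$. If $\tau$ is smooth on $\mathbb R^d\setminus\{0\}$ and homogeneous of degree $n$, then
$$|\tau(D)\Delta_ju|\lesssim2^{jn}u_j^\sharp,\qquad\text{and consequently}\qquad|\Delta_ju|+u_j^\sharp\lesssim2^{-j}(\nabla u)_j^\sharp .\tag{1.5}$$
We call $F\ge0$ *$j$-temperate* if $F(x+z)\le\langle2^jz\rangle^AF(x)$ for all $x,z$. This is the case for $\omega_k*|u|$ whenever $k\le j$.

Fix an integer $N>d$, which will be taken larger than $|s|$. The roughness of the surface at the point $x$ and the scale $2^{-j}$ is measured by the bounded functions
$$\alpha_j=(\nabla\eta)_j^\sharp,\qquad b_j=\sum_{k\le j}2^{N(k-j)}\alpha_k,\qquad\beta_j=b_j+\sum_{k>j}2^{j-k}\alpha_k,$$
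$$\gamma_j(x)=2^{-j}\sup_z\,\langle2^jz\rangle^{-A}|\nabla^2S_j\eta(x+z)| .$$
Both $b_j$ and $\gamma_j$ are $j$-temperate. For $-1<s<N$, Young's inequality for sequences and the Fefferman–Stein inequality give
$$\|(2^{js}\beta_j)\|_{L^p(\ell^2)}\lesssim\|\nabla\eta\|_{\dot H^{s,p}},\qquad\|(2^{js}\beta_j)\|_{\ell^\rho(L^p)}\lesssim\|\nabla\eta\|_{\dot B^s_{p,\rho}} .\tag{1.6}$$
The first bound holds for $1<p<\infty$ and the second for $1\le p,\rho\le\infty$.

**Lemma 1.** *For $1\le n\le N+1$, one has $2^{-jn}|\nabla^{n+1}S_j\eta|\lesssim b_j^{n/(N+1)}$. Moreover $\gamma_j\le\varepsilon+C_\varepsilon b_j$ for every $\varepsilon>0$.*

**Proof.** By scaling, take $j=0$. For $k\le0$ we have $\alpha_k\lesssim1$ and $\alpha_k\le2^{-Nk}b_0$, so $\alpha_k\lesssim(2^{-Nk}b_0)^{n/(N+1)}$. By (1.5),
$$|\nabla^{n+1}S_0\eta|\lesssim\sum_{k\le0}2^{nk}\alpha_k\lesssim b_0^{n/(N+1)}\sum_{k\le0}2^{nk/(N+1)} .$$
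Since $b_0$ is $0$-temperate, the case $n=1$ gives $\gamma_0\lesssim b_0^{1/(N+1)}$. The last assertion follows from Young's inequality. ∎

## 2. The boundary identity

Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\mathbb R^{d+1}$. Set
$$m=3A+N,\qquad\Psi=\partial_y^m\Gamma,\qquad K=(\partial_y\Psi,-\nabla_x\Psi).$$
The kernel $K$ is smooth away from the origin and homogeneous of degree $-d-m$.

**Definition 1.** We say that $(f,g)$ is a *Cauchy pair* if $W=(g,\nabla f)$ belongs to $L^2+L^\infty$ and
$$\int_{\mathbb R^d}K\big(z,\eta(x+z)-y\big)\cdot W(x+z)\,dz=0\qquad\text{whenever }y>\eta(x).\tag{2.1}$$

**Lemma 2.** *If $f\in H^1$, then $(f,G(\eta)f)$ is a Cauchy pair. So is $(V_0\cdot x+B_0\eta,\;B_0-V_0\cdot\nabla\eta)$ for all constants $V_0\in\mathbb R^d$ and $B_0\in\mathbb R$.*

**Proof.** In the first case $W\in L^2$ by (1.3). In the second case $W\in L^\infty$, and the pair consists of the Cauchy data of $\Phi=V_0\cdot x+B_0y$.

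Translate $\Psi$ so that its pole is the given point above the graph, and let $\mathbf n=(-\nabla\eta,1)$. Since $\Psi$ is harmonic near $\overline\Omega$, we have on the graph
$$\mathbf n\cdot\nabla\partial_y\Psi=-\operatorname{div}_x\big[(\nabla_x\Psi)(x,\eta(x))\big].$$
The decay of $\Psi$ justifies the integrations by parts in
$$\int g\,\partial_y\Psi\,dx=\int_\Omega\nabla\Phi\cdot\nabla\partial_y\Psi=\int f\,\mathbf n\cdot\nabla\partial_y\Psi\,dx=\int\nabla f\cdot\nabla_x\Psi\,dx .$$
This is (2.1). ∎

Choose $C_0=C_0(d)\ge1$ such that $\|\eta-S_0\eta\|_\infty$ and $\|\nabla S_0\eta\|_\infty$ are at most $C_0L$, and put $\ell=1+C_0L$. When the graph is a plane of slope $a$ and the pole is at height $\ell$ above it, the integral in (2.1) is
$$\mathcal K_aW(x)=\int K(z,a\cdot z-\ell)\cdot W(x+z)\,dz .$$

**Lemma 3.** *If $f$ and $g$ have compact spectrum not containing $0$, then*
$$\mathcal K_a(g,\nabla f)=\sigma(a,D)\big(g-\lambda(a,D)f\big),\qquad\sigma=\frac{\nu^{m+1}e^{-\ell\nu}}{2\lambda},\quad\nu=\frac{\lambda-ia\cdot\xi}{1+|a|^2}.$$
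*The symbol $\sigma$ is smooth and does not vanish for $\xi\ne0$.*

**Proof.** For $\xi\neq0$, consider the partial Fourier transform $E(y)=\int\Gamma(z,a\cdot z+y)e^{iz\cdot\xi}dz$. It is the tempered solution of
$$-\big((1+|a|^2)\partial_y^2+2i(a\cdot\xi)\partial_y-|\xi|^2\big)E=\delta_0 .$$
Hence $E(y)=e^{\nu y}/(2\lambda)$ for $y<0$. Under this transform $\partial_y$ becomes $\nu$, and $-\nabla_x$ becomes $i\xi+a\nu$. The multiplier acting on $g$ is therefore $\sigma$. The one acting on $f$ is $\sigma\nu^{-1}(i\xi+a\nu)\cdot i\xi$, which equals $-\sigma\lambda$ because $\nu(\lambda+ia\cdot\xi)=|\xi|^2$. ∎

The next proposition compares a Cauchy pair with the solutions of the flat problem, at each point and each scale.

**Proposition 1.** *Let $(f,g)$ be a Cauchy pair, and let $\tau(a,\xi)$ be either $1$ or $i\xi/\lambda(a,\xi)$. Let $j\in\mathbb Z$, $x_*\in\mathbb R^d$ and $a=S_j\nabla\eta(x_*)$. Then*
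$$\big|\tau(a,D)\Delta_j\big(g-\lambda(a,D)f\big)(x_*)\big|\lesssim\omega_j*\big(\gamma_j|\widetilde\Delta_jW|+\beta_j|W|\big)(x_*).\tag{2.2}$$

**Proof.** The identity (2.1) and the constant $L$ are invariant under dilations of $\mathbb R^{d+1}$, so we may take $j=0$. We drop the index $0$ from $\omega,b,\beta,\gamma$, and write $\eta_0=S_0\eta$.

All the points $(z,y)$ at which $K$ is evaluated below satisfy $y\le-1+C_0L|z|$. At such points $|(z,y)|\gtrsim\langle z\rangle$, and therefore
$$|\partial_y^nK(z,y)|\lesssim\langle z\rangle^{-m-n},\qquad 0\le n\le N+1.\tag{2.3}$$

*Smoothing of the surface.* Let $\kappa(x,z)=K\big(z,\eta_0(x+z)-\eta_0(x)-\ell\big)$. Apply (2.1) with $y=\eta_0(x)+\ell$. By (1.5), $|\eta-\eta_0|\lesssim\sum_{k>0}2^{-k}\alpha_k\le\beta$. The mean value theorem and (2.3) then give
$$\Big|\int\kappa(x,z)\cdot W(x+z)\,dz\Big|\lesssim\omega*(\beta|W|)(x).\tag{2.4}$$

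*High frequencies of the kernel.* A derivative of $\kappa$ of order $N+1$ in $x$ is a sum of terms
$$(\partial_y^nK)\prod_{l=1}^n\big(\partial^{\theta_l}\eta_0(x+z)-\partial^{\theta_l}\eta_0(x)\big),\qquad|\theta_l|\ge1,\quad\sum_l|\theta_l|=N+1 .$$
By Lemma 1, and since $b$ is temperate, the $l$-th factor is $\lesssim|z|\,(\langle z\rangle^Ab(x))^{|\theta_l|/(N+1)}$. Hence
$$|\nabla_x^{N+1}\kappa(x,z)|\lesssim\langle z\rangle^{A-m}b(x).$$
Let $\kappa^\flat=S_{-4}\kappa$, where the multiplier acts in $x$. The kernel of $S_{-4}$ is a Schwartz function with integral one, and all its moments of positive order vanish. Taylor's formula therefore yields
$$|(\kappa-\kappa^\flat)(x,z)|\lesssim\langle z\rangle^{A-m}b(x)\le\langle z\rangle^{2A-m}b(x+z)\le\omega(z)\,b(x+z).$$
Together with (2.4), this shows that $\mathcal PW(x)=\int\kappa^\flat(x,z)\cdot W(x+z)\,dz$ satisfies
$$|\mathcal PW|\lesssim\omega*(\beta|W|).\tag{2.5}$$

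*Freezing of the slope.* By the definition of $\gamma$,
$$|\eta_0(x+z)-\eta_0(x)-a\cdot z|\lesssim|z|\,\big(\langle x-x_*\rangle\langle z\rangle\big)^{A+1}\gamma(x_*).$$
By (2.3), it follows that
$$|\kappa(x,z)-K(z,a\cdot z-\ell)|\lesssim\langle x-x_*\rangle^{A+1}\langle z\rangle^{A+1-m}\gamma(x_*).$$
After convolution in $x$, the same bound holds with $\kappa^\flat$ in place of $\kappa$. Now $\gamma(x_*)\le(\langle x-x_*\rangle\langle z\rangle)^A\gamma(x+z)$ and $m\ge3A+1$. Writing $\widetilde W=\widetilde\Delta_0W$, we obtain
$$|(\mathcal P-\mathcal K_a)\widetilde W(x)|\lesssim\langle x-x_*\rangle^{2A+1}\,\omega*(\gamma|\widetilde W|)(x).\tag{2.6}$$

*Conclusion.* Let $Q=\tau(a,D)\sigma(a,D)^{-1}\Delta_0$. Its convolution kernel stays in a bounded subset of the Schwartz class when $|a|\le C_0L$.

The spectrum of $\kappa^\flat(\cdot,z)$ lies in $\{|\xi|\le1/8\}$, and that of $W-\widetilde W$ lies in $\{|\xi|\le1/4\}\cup\{|\xi|\ge4\}$. Hence $Q\mathcal PW=Q\mathcal P\widetilde W$. By Lemma 3,
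$$\tau(a,D)\Delta_0\big(g-\lambda(a,D)f\big)=Q\mathcal K_a\widetilde W=Q\mathcal PW-Q(\mathcal P-\mathcal K_a)\widetilde W .$$
Evaluate this identity at $x_*$. Since convolutions with $\omega$ are temperate, (2.5) and (2.6) give (2.2). ∎

## 3. Tame estimates

The term containing $\gamma_j$ in (2.2) has the same order as the left-hand side, and $\gamma_j$ need not be small. It can nevertheless be removed.

**Proposition 2.** *Let $f\in H^1$ and $g=G(\eta)f$. At every point and for every $j\in\mathbb Z$,*
$$g_j^\sharp\lesssim\sum_i2^{-N|i-j|}\Big((\nabla f)_i^\sharp+\omega_i*(\beta_i|w|)\Big).\tag{3.1}$$
*The same inequality holds with $g$ and $\nabla f$ exchanged.*

**Proof.** The kernel of $\widetilde\Delta_j$ decays rapidly and $b_j$ is $j$-temperate. Hence $b_j|\widetilde\Delta_jW|\lesssim\omega_j*(b_j|W|)$, and Lemma 1 gives
$$\gamma_j|\widetilde\Delta_jW|\le\varepsilon|\widetilde\Delta_jW|+C_\varepsilon\,\omega_j*(\beta_j|W|).$$
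Insert this into (2.2) with $\tau=1$. Use $|\lambda(a,D)\Delta_jf|\lesssim(\nabla f)_j^\sharp$ and $|W|\lesssim|w|$, and convolve the result with $\omega_j$. After renaming $\varepsilon$, we get
$$g_j^\sharp\le\varepsilon\sum_{|i-j|\le2}g_i^\sharp+C_\varepsilon e_j,\qquad e_j=\sum_{|i-j|\le2}(\nabla f)_i^\sharp+\omega_j*(\beta_j|w|).\tag{3.2}$$

The sum $Z_j=\sum_i2^{-N|i-j|}g_i^\sharp$ is finite, because $g_i^\sharp\lesssim2^{id/2}\|g\|_2$ and $N>d$. By (3.2),
$$Z_j\le5\cdot4^N\varepsilon Z_j+C_\varepsilon\sum_i2^{-N|i-j|}e_i .$$
Choosing $\varepsilon=4^{-N}/10$ proves (3.1). For the last assertion, repeat the argument with $\tau=i\xi/\lambda$. ∎

**Theorem 1.** *Let $\|\nabla\eta\|_\infty\le L$, $f\in H^1(\mathbb R^d)$, $s>-1$ and $1/p=1/p_1+1/q$.*

**i.** *If $1<p\le p_1<\infty$, then*
$$\|G(\eta)f\|_{\dot H^{s,p}}\lesssim\|\nabla f\|_{\dot H^{s,p}}+\|\nabla\eta\|_{\dot H^{s,p_1}}\|w\|_q .$$

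**ii.** *If $1\le p\le p_1\le\infty$ and $1\le\rho\le\infty$, then*
$$\|G(\eta)f\|_{\dot B^s_{p,\rho}}\lesssim\|\nabla f\|_{\dot B^s_{p,\rho}}+\|\nabla\eta\|_{\dot B^s_{p_1,\rho}}\|w\|_q .$$

**iii.** *Both estimates hold with $G(\eta)f$ and $\nabla f$ exchanged.*

**Proof.** Take $N>\max(d,|s|)$, and recall that $|\Delta_jg|\lesssim g_j^\sharp$. Multiply (3.1) by $2^{js}$ and take the norm in $L^p(\ell^2)$. The inequalities of Young and Fefferman–Stein give
$$\|g\|_{\dot H^{s,p}}\lesssim\|\nabla f\|_{\dot H^{s,p}}+\big\|(2^{js}\beta_j|w|)\big\|_{L^p(\ell^2)} .$$
Point **i** follows from Hölder's inequality and (1.6). For **ii**, take the norm in $\ell^\rho(L^p)$ and use $\|\omega_j\|_1\lesssim1$. Point **iii** follows in the same way from the last assertion of Proposition 2. ∎

**Remark 1.** When $p=\rho=\infty$ and $0<s<1$, point **ii** is the classical Schauder estimate in scale invariant form. When $sp_1\le d$, the surfaces allowed in **i** need not be $C^1$. If $sp_1<d$, they may have conical points of any aperture.

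Combining Theorem 1 with (1.3) gives an inequality whose right-hand side involves only the data.

**Corollary 1.** *If $1<q<2+\varepsilon(d,L)$, one can replace $\|w\|_q$ by $\|\nabla f\|_q$ in points* **i** *and* **ii** *of Theorem 1.*

The harmonicity of $\Phi$ is needed only near the surface.

**Corollary 2.** *Let $h>0$ and $\Omega_h=\{\eta(x)-h<y<\eta(x)\}$. Let $\Phi\in H^1(\Omega_h)$ be harmonic, with trace $f\in H^1$ on the graph of $\eta$. Let $g=\partial_y\Phi-\nabla\eta\cdot\nabla_x\Phi$ and $w=\nabla\Phi$ on this graph. If $s>0$, $2\le p_1<\infty$ and $1/2=1/p_1+1/q$, then*
$$\|g\|_{H^s}\le C(d,L,h,s,p_1)\big(\|\nabla f\|_{H^s}+\|\nabla\eta\|_{\dot H^{s,p_1}}\|w\|_q+\|\Phi\|_{H^1(\Omega_h)}\big).$$

**Proof.** Here the constants may depend on $h$. The local Rellich inequality [21] gives $\|g\|_2\lesssim\|\nabla f\|_2+\|\Phi\|_{H^1(\Omega_h)}$.

Let $\vartheta$ be a Lipschitz function of $\eta(x)-y$, equal to $1$ when $\eta-y<h/3$ and to $0$ when $\eta-y>2h/3$. The computation of Lemma 2 becomes
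$$\int(g\,\partial_y\Psi-\nabla f\cdot\nabla_x\Psi)\,dx=\int_{\Omega_h}\nabla\vartheta\cdot\big(\partial_y\Psi\,\nabla\Phi-\Phi\,\nabla\partial_y\Psi\big).$$
The pole of $\Psi$ lies above the graph, hence away from the support of $\nabla\vartheta$. The left-hand side of (2.1) is thus $O(\mathcal E(x))$, where
$$\mathcal E=\omega_0*\int_{\eta-h}^{\eta}(|\Phi|+|\nabla\Phi|)\,dy,\qquad\|\mathcal E\|_2\lesssim\|\Phi\|_{H^1(\Omega_h)} .$$

At the scale $2^{-j}$, the proof of Proposition 1 uses the kernel $2^{jd}K(2^j\cdot)=2^{-jm}K$. For $j\ge0$ the function $\mathcal E$ is $j$-temperate, so (2.2) and (3.2) hold with the additional term $2^{-jm}\mathcal E$. For $j<0$, (3.2) holds trivially with $e_j=g_j^\sharp$. Since $0<s<m$, these changes add $O(\|\mathcal E\|_2+\|g\|_2)$ to the norm of $(2^{js}e_j)$ in $L^2(\ell^2)$. We conclude as in Proposition 2 and Theorem 1. ∎

**Example 1.** Consider a fluid above an impermeable bottom which lies below $\Omega_h$. The variational solution satisfies $\|\Phi\|_{H^1(\Omega_h)}\le C(d,L,h)\|f\|_{H^{1/2}}$. Corollary 2 therefore applies without any regularity of the bottom.

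## 4. Paralinearization

For a symbol $\tau(x,\xi)$ which is smooth and homogeneous in $\xi\neq0$, we use the homogeneous paradifferential operator
$$T_\tau u=\sum_{i\in\mathbb Z}(S_{i-4}\tau)(x,D)\Delta_iu,$$
where $S_{i-4}$ acts in $x$. We write $T_\lambda$ when $\tau=\lambda(\nabla\eta(x),\xi)$.

**Lemma 4.** *Let $\tau(x,\xi)$ and $\tau_0(\xi)$ be homogeneous of degree $n$ in $\xi$, and let $0<r\le1$. Assume that*
$$|\partial_\xi^\theta(\tau(x,\xi)-\tau_0(\xi))|\le M(2^{-j}+|x-x_*|)^r\qquad\text{for }|\xi|=1,\ |\theta|\le A .$$
*Then*
$$|\Delta_j(T_\tau u-\tau_0(D)u)(x)|\lesssim M2^{j(n-r)}\langle2^j(x-x_*)\rangle\sum_{|i-j|\le2}u_i^\sharp(x).$$

**Proof.** We have $T_\tau-\tau_0(D)=T_{\tau-\tau_0}$, and only the terms with $|i-j|\le2$ survive after applying $\Delta_j$. For these $i$, write $\Delta_i=\widetilde\Delta_i\Delta_i$. Integration by parts in $\xi$ bounds the kernel of $(S_{i-4}(\tau-\tau_0))(x,D)\widetilde\Delta_i$ at $(x,x')$ by
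$$CM2^{j(n-r)}\langle2^j(x-x_*)\rangle\,\omega_j(x-x').$$
This gives the bound before $\Delta_j$ is applied. The bound is preserved by $\Delta_j$, since $u_i^\sharp$ is $i$-temperate. ∎

The formula below is that of [5], and $f-T_B\eta$ is the good unknown of Alinhac [6]. What is new is the estimate of the remainder. In our proof the good unknown comes from subtracting an affine function from $\Phi$.

**Theorem 2.** *Let $\eta,f\in H^1(\mathbb R^d)$ with $\|\nabla\eta\|_\infty\le L$. Let $0<r\le1$, and assume that $\|w\|_\infty$, $[w]_r$ and $[\nabla\eta]_r$ are finite. Write*
$$G(\eta)f=T_\lambda(f-T_B\eta)-T_V\cdot\nabla\eta+R .$$
*Then, for $s>-1$ and $1<p<\infty$,*
$$\|R\|_{\dot H^{s+r,p}}\lesssim[\nabla\eta]_r\|\nabla f\|_{\dot H^{s,p}}+\big([w]_r+[\nabla\eta]_r\|w\|_\infty\big)\|\nabla\eta\|_{\dot H^{s,p}} .\tag{4.1}$$

**Proof.** Let $g=G(\eta)f$, $W=(g,\nabla f)$ and
$$E_j=[\nabla\eta]_r\sum_{|i-j|\le4}\big(W_i^\sharp+\|w\|_\infty\alpha_i\big)+[w]_r\,\mathcal M\beta_j .$$
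By (1.6) and Theorem 1 with $q=\infty$, the norm of $(2^{js}E_j)$ in $L^p(\ell^2)$ is bounded by the right-hand side of (4.1). It suffices therefore to prove that $|\Delta_jR|\lesssim2^{-jr}E_j$.

Fix $j$ and $x_*$. Put $a=S_j\nabla\eta(x_*)$ and $(V_0,B_0)=w(x_*)$. By Lemma 2,
$$f^0=f-V_0\cdot x-B_0\eta,\qquad g^0=g-B_0+V_0\cdot\nabla\eta$$
form a Cauchy pair. By (1.2), the vector $W^0=(g^0,\nabla f^0)$ satisfies
$$|W^0(x)|\lesssim|w(x)-w(x_*)|\le[w]_r|x-x_*|^r,\qquad|\widetilde\Delta_jW^0|\lesssim|\widetilde\Delta_jW|+\|w\|_\infty|\widetilde\Delta_j\nabla\eta| .$$
We also have $\gamma_j\lesssim2^{-jr}[\nabla\eta]_r$ and $|z|^r\omega_j(z)\le2^{j(d-r)}\langle2^jz\rangle^{-d-1}$. Proposition 1 applied to $(f^0,g^0)$ thus gives
$$\big|\Delta_jg+V_0\cdot\Delta_j\nabla\eta-\lambda(a,D)\Delta_j(f-B_0\eta)\big|(x_*)\lesssim2^{-jr}E_j(x_*).\tag{4.2}$$

We now compare each frozen term with its paradifferential counterpart, using $\alpha_i\lesssim\beta_j$ for $|i-j|\le4$.

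- **The term in $V$.** Lemma 4 with $\tau=V$ and $\tau_0=V_0$ gives
$$|\Delta_j(T_V\cdot\nabla\eta-V_0\cdot\nabla\eta)|(x_*)\lesssim2^{-jr}E_j(x_*).$$
- **The term in $B$.** Lemma 4 and (1.5) give
$$|\Delta_j(T_B\eta-B_0\eta)(x)|\lesssim[w]_r2^{-j(1+r)}\langle2^j(x-x_*)\rangle\sum_{|i-j|\le2}\alpha_i(x).$$
Apply $\lambda(a,D)\widetilde\Delta_j$ and evaluate at $x_*$. This yields $|\lambda(a,D)\Delta_j(T_B\eta-B_0\eta)|(x_*)\lesssim2^{-jr}E_j(x_*)$.
- **The term in $\lambda$.** Let $U=f-T_B\eta$. Then $2^iU_i^\sharp\lesssim(\nabla f)_i^\sharp+\|w\|_\infty\sum_{|k-i|\le2}\alpha_k$. Moreover $|\nabla\eta(x)-a|\lesssim[\nabla\eta]_r(2^{-j}+|x-x_*|)^r$. Lemma 4 with $\tau_0=\lambda(a,\cdot)$ gives
$$|\Delta_j(T_\lambda U-\lambda(a,D)U)|(x_*)\lesssim2^{-jr}E_j(x_*).$$

Adding these three bounds to (4.2) completes the proof. ∎

**Remark 2.** If $r<1$ and $w$ is bounded, Theorem 1.ii and (1.2) give $[w]_r\lesssim[\nabla f]_r+[\nabla\eta]_r\|w\|_\infty$. One can then replace $[w]_r$ by $[\nabla f]_r$ in (4.1).

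## 5. Control of the velocity and optimality

In this section $\eta$ and $f$ belong to $C_c^\infty(\mathbb R^d)$. Then $\Phi$ is smooth up to the boundary. Odd reflection outside a large ball shows that it tends to $0$ at infinity.

### 5.1. Necessity of the velocity

**Proposition 3.** *Let $\eta,f\in C_c^\infty$ with $f\ne0$, let $0<s'<s$, and let $p,p_1,q$ be as in Theorem 1.i. There are $\eta_n\in C_c^\infty$, supported in a fixed compact set, such that $\eta_n\to\eta$ in $C^{1+s'}$, $\|\nabla\eta_n\|_{\dot H^{s,p_1}}\to\infty$, and*
$$\liminf_n\frac{\|G(\eta_n)f\|_{\dot H^{s,p}}}{\|\nabla\eta_n\|_{\dot H^{s,p_1}}}\ge c\,\|w\|_q,\qquad c=c(d,s,p,p_1)>0 .$$

**Proof.** By the converse of Hölder's inequality, there are $l\in\{1,\dots,d\}$ and a nonzero $\zeta\in C_c^\infty$ such that
$$\|\zeta(B^2+V_l^2)^{1/2}\|_p\ge c(d)\|\zeta\|_{p_1}\|w\|_q .$$
Fix $\delta\in(s',s)$ and $0<r<\min(1,s')$. For $n=2^j\to\infty$, set
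$$\eta_n=\eta+n^{-1-\delta}\zeta(x)\cos(nx_l).$$
Then $\eta_n\to\eta$ in $C^{1+s'}$. For large $n$, $\|\nabla\eta_n\|_{\dot H^{s,p_1}}$ is comparable to $n^{s-\delta}\|\zeta\|_{p_1}$, with constants depending only on $d,s,p_1$.

Let $w_n$ be the velocity associated with $(\eta_n,f)$. The $w_n$ are uniformly bounded by Theorem 3 below, whose proof does not use the present proposition. By Remark 2 they are bounded in $C^r$. By (1.1), $G(\eta_n)f\to G(\eta)f$ in $H^{-1/2}$. Hence $w_n\to w$ locally uniformly.

Apply (4.2) to $(\eta_n,f)$ with $2^j=n$. Its right-hand side is $O(n^{-r-\delta})$ in $L^p$, by the bound on $(2^{js}E_j)$ found above. The terms $\Delta_jf$ and $\Delta_j\eta$ decay faster than any power of $n$, and the symbol of $\Delta_j$ equals $1$ at $\pm ne_l$. Therefore
$$n^\delta\Delta_jG(\eta_n)f=\zeta\big(V_l\sin(nx_l)-B\lambda(\nabla\eta,e_l)\cos(nx_l)\big)+o(1)\qquad\text{in }L^p .$$
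By averaging, the $L^p$ norm of the right-hand side tends to
$$c_p\big\|\zeta\,\big(V_l^2+B^2\lambda(\nabla\eta,e_l)^2\big)^{1/2}\big\|_p,\qquad c_p>0 .$$
We conclude because $\lambda(\nabla\eta,e_l)\ge1$ and $\|u\|_{\dot H^{s,p}}\ge n^s\|\Delta_ju\|_p$. ∎

By Theorem 1 and Proposition 3, the validity of (1.4) comes down to a bound on $\|w\|_\infty$ in terms of the low norms.

### 5.2. The threshold for the classical tame estimate

The next lemma is a variant of the barrier arguments of Widman [26] and Lieberman [18]. It is proved in Appendix A.

**Lemma 5.** *There is $C=C(d,L)$ with the following property. For $T>0$, put*
$$A_T=\sum_k\min(1,2^kT)\|\Delta_k\nabla\eta\|_\infty,\qquad M_T=\sup_{0<\eta(x)-y\le CT}|\Phi(x,y)-f(x)| .$$
*Then $\|w\|_\infty\le Ce^{CA_T}\big(\|\nabla f\|_{\dot B^0_{\infty,1}}+M_T/T\big)$.*

**Theorem 3.** *Let $\eta,f\in C_c^\infty$ with $\|\nabla\eta\|_\infty\le L$, and put $\mathcal A=\|\nabla\eta\|_{\dot B^0_{\infty,1}}$. Then*
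$$\|w\|_\infty+\|G(\eta)f\|_{\dot B^0_{\infty,1}}\lesssim e^{C\mathcal A}\|\nabla f\|_{\dot B^0_{\infty,1}} .$$
*Moreover, for $s>-1$ and $1<p<\infty$,*
$$\|G(\eta)f\|_{\dot H^{s,p}}\lesssim\|\nabla f\|_{\dot H^{s,p}}+e^{C\mathcal A}\|\nabla f\|_{\dot B^0_{\infty,1}}\|\nabla\eta\|_{\dot H^{s,p}} .$$

**Proof.** We have $A_T\le\mathcal A$ and $M_T\le2\|f\|_\infty$. Letting $T\to\infty$ in Lemma 5 gives the bound on $\|w\|_\infty$. The other two bounds follow from Theorem 1 with $q=\infty$. ∎

The exponential dependence on $\mathcal A$ cannot be improved. This is shown by the following lemma, which is proved in Appendix B.

**Lemma 6.** *Let $\zeta,f\in C_c^\infty$ be nonnegative and nonzero, with supports in $\{1<|x|<2\}$ and $\{|x|>2\}$ respectively. For $0<\varepsilon\le1$ and $n\ge0$, let*
$$\eta^{(n)}(x)=\varepsilon\sum_{0\le k<n}2^{-k}\zeta(2^kx).$$
*The velocity associated with $(\eta^{(n)},f)$ satisfies $|B(0)|\ge c\,e^{c\varepsilon n}$, where $c>0$ does not depend on $\varepsilon$ or $n$.*

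**Theorem 4.** *Assume that one of the following holds:*

**i.** *$s>0$ and $X=W^{1,\infty}\cap B^1_{\infty,\rho}$ with $1<\rho\le\infty$;*

**ii.** *$s>d/2$ and $X=W^{1,\infty}\cap H^{1+d/2}$.*

*Then there is $f\in C_c^\infty$ such that, for every $\delta>0$,*
$$\sup\Big\{\frac{\|G(\eta)f\|_{H^s}}{1+\|\eta\|_{H^{s+1}}}:\ \eta\in C_c^\infty,\ \|\eta\|_X<\delta\Big\}=\infty .$$

**Proof.** Take $f$ and $\eta^{(n)}$ from Lemma 6. The terms of $\eta^{(n)}$ have disjoint supports, so $\|\eta^{(n)}\|_{W^{1,\infty}}\le C\varepsilon$. The function $u_k=(\nabla\zeta)(2^k\cdot)$ satisfies
$$\|\Delta_ju_k\|_\infty+2^{jd/2}\|\Delta_ju_k\|_2\le C2^{-|j-k|} .$$
Hence $\|\eta^{(n)}\|_X\le C\varepsilon n^{1/\rho}$, where we put $\rho=2$ in case **ii**.

Choose $\varepsilon=n^{-\varkappa}$ with $1/\rho<\varkappa<1$. Then $\|\eta^{(n)}\|_X\to0$, while $\|w\|_\infty\to\infty$ by Lemma 6. Apply Proposition 3 to each pair $(\eta^{(n)},f)$ with $p=p_1=2$, taking $s'>d/2$ in case **ii**. The perturbed surfaces converge to $\eta^{(n)}$ in $X$, and the result follows. ∎

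### 5.3. The optimal estimate under a bound on the slope

Let $\mathcal C=\{(x,y):y<L|x|\}$. Let $H$ be the positive homogeneous harmonic function in $\mathcal C$ which vanishes on $\partial\mathcal C$, and let $\mu=\mu(d,L)$ be its degree. Since $\mathcal C$ strictly contains a half-space, $0<\mu<1$. For instance, $\mu=\pi/(\pi+2\arctan L)$ when $d=1$.

**Theorem 5.** *Let $s>d/2$ and $\Theta=1+\dfrac{1-\mu}{s-d/2}$.*

**i.** *For all $\eta,f\in C_c^\infty$ with $\|\nabla\eta\|_\infty\le L$,*
$$\|G(\eta)f\|_{\dot H^s}\lesssim\|\nabla f\|_{\dot H^s}+\|f\|_{B^1_{\infty,1}}\big(1+\|\nabla\eta\|_{\dot H^s}\big)^{\Theta}.$$

**ii.** *The exponent $\Theta$ cannot be lowered, even for one suitably chosen $f$ and with $\|\eta\|_{H^{s+1}}$ in place of $\|\nabla\eta\|_{\dot H^s}$.*

**Proof.** **i.** Let $Z_0$ be a point of the graph, so that $\Omega\subset Z_0+\mathcal C$. For $C$ large, the harmonic function $CH(Z)+y$, where $Z=(x,y)$, is $\gtrsim|Z|$ on $\mathcal C\cap\{|Z|\le1\}$. Indeed $y\gtrsim|Z|$ in a conic neighborhood of $\partial\mathcal C$, and $H(Z)\gtrsim|Z|^\mu\ge|Z|$ outside this neighborhood. The maximum principle in $\Omega\cap\{|Z-Z_0|<1\}$ gives
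$$|\Phi(Z)-\Phi(Z_0)|\lesssim\|f\|_{W^{1,\infty}}|Z-Z_0|^\mu .\tag{5.1}$$
This bound also holds for $|Z-Z_0|\ge1$, since $|\Phi|\le\|f\|_\infty$.

Take $T=(1+\|\nabla\eta\|_{\dot H^s})^{-1/(s-d/2)}$. By Bernstein's inequality,
$$A_T\lesssim L+\sum_{2^kT>1}2^{-k(s-d/2)}\|\nabla\eta\|_{\dot H^s}\lesssim1 .$$
By (5.1), $M_T\lesssim T^\mu\|f\|_{W^{1,\infty}}$. Lemma 5 gives $\|w\|_\infty\lesssim T^{\mu-1}\|f\|_{B^1_{\infty,1}}$, and we conclude with Theorem 1.

**ii.** Let $\eta^c$ be radial, compactly supported and smooth away from $0$, with slope at most $L$, and equal to $L|x|$ for $|x|\le2$. For $\Lambda\ge2$, let $\eta_\Lambda$ be its convolution with a nonnegative radial mollifier of radius $1/\Lambda$. Then
$$\|\nabla\eta_\Lambda\|_\infty\le L,\qquad\|\nabla^2\eta_\Lambda\|_\infty\lesssim\Lambda,\qquad\eta_\Lambda\ge L|x|\ \text{ for }|x|\le3/2 .$$
Since $\widehat{\eta^c}(\xi)=O(|\xi|^{-d-1})$, we also have $\|\eta_\Lambda\|_{H^{s+1}}\lesssim\Lambda^{s-d/2}$.

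Fix a nonzero $f\in C_c^\infty$ with $f\ge0$ which vanishes for $|x|\le2$. Let $g=G(\eta_\Lambda)f$. From now on the constants may depend on $f$.

The surfaces are uniformly smooth away from the origin. Harnack's inequality and Hopf's lemma therefore give $\Phi\ge cH$ on $\mathcal C\cap\{|Z|=1\}$. By the maximum principle the same holds in $\mathcal C\cap\{|Z|\le1\}$, so $\Phi(0,-1/\Lambda)\gtrsim\Lambda^{-\mu}$. Applying Harnack's inequality and Hopf's lemma again, at the scale $1/\Lambda$, we find
$$|g(0)|\gtrsim\Lambda^{1-\mu}.$$

Next, $\Phi-f(x)$ vanishes on the graph. By (5.1) and Caccioppoli's inequality, the quadratic mean of $\nabla\Phi$ over $\Omega\cap\{|Z-Z_0|<t\}$ is $O(t^{\mu-1})$ for $t\lesssim1$, uniformly for $Z_0$ on the graph. Use (1.1) with
$$u(x,y)=2^{jd}\check\chi(2^jx)\big(1-2^j(\eta_\Lambda(x)-y)\big)_+ .$$
This gives $|S_jg(0)|\lesssim2^{j(1-\mu)}$ for $j\ge0$. By Bernstein's inequality,
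$$\Lambda^{1-\mu}\lesssim|g(0)|\lesssim2^{j(1-\mu)}+2^{-j(s-d/2)}\|g\|_{\dot H^s} .$$
For large $\Lambda$, take $2^j$ comparable to a sufficiently small multiple of $\Lambda$. We obtain
$$\|g\|_{\dot H^s}\gtrsim\Lambda^{1-\mu+s-d/2}=(\Lambda^{s-d/2})^\Theta,$$
which proves **ii**. ∎

## Appendix A. Proof of Lemma 5

For $t>0$, put $\eta_t=\chi(tD)\eta$ and $f_t=\chi(tD)f$. We have $|\nabla_{x,t}\eta_t|\le C_1L$ with $C_1=C_1(d)$. Hence
$$(x,t)\longmapsto\big(x,\ \eta_t(x)-(1+2C_1L)t\big)$$
is a diffeomorphism from $\mathbb R^d\times(0,\infty)$ onto $\Omega$. We regard $t$ and $F=f_t(x)$ as functions on $\Omega$. Then $t$ is comparable to $\eta(x)-y$, and $|\nabla t|$ is comparable to $1$.

Define
$$P(t)=\|\nabla_{x,t}^2\eta_t\|_{L^\infty_x},\qquad Q(t)=\|\nabla_{x,t}^2f_t\|_{L^\infty_x}+\|\nabla f\|_\infty P(t).$$
The chain rule gives $|\Delta t|\lesssim P(t)$, $|\Delta F|\lesssim Q(t)$ and $|\nabla F|\lesssim\|\nabla f\|_\infty$.

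The function $\nabla^2_{x,t}\chi(tD)\Delta_k\eta$ vanishes when $2^kt>4$, and is otherwise $O(2^k\|\Delta_k\nabla\eta\|_\infty)$. The same holds for $f$. Therefore
$$\int_0^TP\lesssim A_T,\qquad\int_0^TQ\lesssim(1+A_T)\|\nabla f\|_{\dot B^0_{\infty,1}} .$$

Let $M=\sup_{\{t=T\}}|\Phi-F|$, so that $M\lesssim M_T+T\|\nabla f\|_\infty$. Define $h$ on $[0,T]$ by
$$h''=-C_2(Ph'+Q),\qquad h(0)=0,\qquad h'(T)=M/T .$$
Then $h$ is nondecreasing and concave, $h(T)\ge M$, and
$$h'(0)\le\exp\Big(C_2\int_0^TP\Big)\Big(\frac MT+C_2\int_0^TQ\Big).$$
If $C_2=C_2(d,L)$ is large enough, then
$$\Delta\big(h(t)\big)=h''|\nabla t|^2+h'\Delta t\le-|\Delta F| .$$
Thus $h(t)\pm(\Phi-F)$ is superharmonic in $\{0<t<T\}$. It is nonnegative on the boundary of this set, and its lower limit at infinity is nonnegative. Hence $|\Phi-F|\le h(t)\le h'(0)t$.

It follows that $|\nabla\Phi|\lesssim h'(0)+\|\nabla f\|_\infty$ on the graph. This proves the lemma. ∎

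## Appendix B. Proof of Lemma 6

Let $\Phi_n$ be the harmonic extension of $f$ below the graph of $\eta^{(n)}$, and put $v_n=-\partial_y\Phi_n(0,0)$. The domains increase with $n$ and contain $\{y<0\}$. By the maximum principle, $0\le\Phi_n\le\Phi_{n+1}$.

The function $\Phi_n(\cdot,0)$ vanishes for $|x|\le2^{1-n}$. Poisson's formula in the lower half-space gives
$$\Phi_n(0,-t)=c_d\,t\int\frac{\Phi_n(x,0)\,dx}{(t^2+|x|^2)^{(d+1)/2}},\qquad v_n=c_d\int\frac{\Phi_n(x,0)}{|x|^{d+1}}\,dx .$$
In particular $v_0>0$, and
$$\Phi_{n+1}(0,-2^{-n})\ge\Phi_n(0,-2^{-n})\ge c\,2^{-n}v_n .$$

After dilation by $2^n$, the graph of $\eta^{(n+1)}$ is bounded in $C^2(\{|x|<3\})$, uniformly in $n$ and $\varepsilon$. Harnack's inequality and Hopf's lemma therefore bound $\Phi_{n+1}$ from below by $c\,v_n$ times the distance to the boundary, at the points $(x,0)$ with $|x|\le2^{1-n}$. That is,
$$\Phi_{n+1}(x,0)\ge c\,v_n\,\varepsilon\,2^{-n}\zeta(2^nx).$$
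Since $\Phi_n(x,0)=0$ on the support of $\zeta(2^n\cdot)$, we deduce
$$v_{n+1}-v_n\ge c\,\varepsilon v_n\int\frac{2^{-n}\zeta(2^nx)}{|x|^{d+1}}\,dx=c'\varepsilon v_n .$$
Thus $|B(0)|=v_n\ge v_0(1+c'\varepsilon)^n$, which proves the lemma. ∎
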